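\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\length}{\ell}
\newcommand{\col}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\lm}{c_{LM}}
\DeclareMathOperator{\limlm}{c^{\infty}_{LM}}
\DeclareMathOperator{\eh}{e}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theoremR}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
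\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of complete intersections]{F-purity at the prime two and stability of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Smirnov proved that $\Q$-Gorenstein singularities which are semistable in Mumford's sense are semi-log canonical. We prove a converse of Frobenius type for complete intersections of any dimension and codimension. In characteristic two, every F-pure complete intersection is semistable and every F-rational one is Lech-stable. The same conclusions hold in characteristic zero for complete intersections having such a reduction at a place above two.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Overview}
Let $(R,\m)$ be a Noetherian local ring of dimension $d$. Lech's inequality \cite{Lech} says that the \emph{Lech--Mumford constant}
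\[
\lm(R)\coloneqq\sup_{\sqrt I=\m}\left\{\frac{\eh(I)}{d!\,\length(R/I)}\right\}
\]
is at most $\eh(R)$, and this constant is always at least $1$. Following \cite{Mumford,MS}, we call $R$ \emph{Lech-stable} if $\lm(R)=1$ and \emph{semistable} if $\lm(R[[T]])=1$. A semistable ring is \emph{stable} if no ideal attains $\lm(R[[T]])$. Finally, $R$ is \emph{lim-stable} if the limit $\limlm(R)$ of the non-increasing sequence $\lm(R[[T_1,\dots,T_r]])$ equals $1$.

Mumford showed that asymptotically Chow semistable varieties have semistable local rings. The main theorem of Ma and Smirnov places these rings among the singularities of the Minimal Model Program.

\begin{theoremR}[{\cite[Theorems A and B]{MS}}]\label{thm MS}
Let $R$ be a $\Q$-Gorenstein local ring, essentially of finite type over a field of characteristic zero.
\begin{enumerate}
\item If $R$ is $(\mathrm S_2)$, $(\mathrm G_1)$ and semistable, then it is semi-log canonical.
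\item If $R$ is normal, Lech-stable and canonical away from the closed point, then it is canonical.
\end{enumerate}
\end{theoremR}

Neither implication can be reversed, even for Gorenstein rings, because the multiplicity may be too large (Remark~\ref{rmk: sharp}). This leaves complete intersections as the natural class in which to look for a converse. Ma and Smirnov conjecture the converse of (1) for two-dimensional hypersurfaces, and they leave open the converse of (2) for complete intersections \cite[Conjecture 7.5.2 and Remark 5.4.3]{MS}. Their higher-dimensional examples come from deforming surface singularities or from degenerating to rings defined by monomials.

In positive characteristic, the counterparts of semi-log canonical and of canonical complete intersections are the F-pure and the F-rational ones, see \cite{HW,Smith}. Our first theorem establishes both converses, in this form, in characteristic two.

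\begin{theoremx}[Theorem~\ref{thm: char two}]\label{thm A}
Let $R$ be a local complete intersection of characteristic two.
\begin{enumerate}
\item If $R$ is F-pure, then $R$ is semistable. If in addition $\dim(R)\geq2$, then $R$ is stable.
\item If $R$ is F-rational, then $R$ is Lech-stable.
\end{enumerate}
\end{theoremx}

No assumption is made on the codimension, the singular locus, the tangent cone or the residue field, and $R$ need not be normal or graded.

\subsection*{Detailed results}
Theorem~\ref{thm A} comes from an inequality in which multiplicities do not appear. The ring $A$ below may have mixed characteristic.

\begin{theoremx}[Corollary~\ref{cor: deformation}]\label{thm B}
Let $(A,\m)$ be a local ring and $h\in\m$ a parameter such that $A/hA$ is an F-pure complete intersection of characteristic two. Then every $\m$-primary ideal $I$ satisfies
\[
\length(A/I^2)\leq 2^{\dim(A)}\length(A/I).
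\]
\end{theoremx}

This inequality passes from a special fiber to the generic fiber. We obtain a criterion in characteristic zero that can be read from one coefficient.

\begin{theoremx}[Theorem~\ref{thm: char zero}]\label{thm C}
Let $V$ be a valuation ring with fraction field $K$ and residue characteristic two. Let $f_1,\dots,f_c\in V[[x_1,\dots,x_n]]$ have no constant term, and put $R=K[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$. Suppose that some squarefree monomial has a unit coefficient in $f_1\cdots f_c$. Then $R$ is a semistable complete intersection of dimension $n-c$, and it is stable if $n-c\geq2$. If the monomial omits a variable, then $R$ is Lech-stable.
\end{theoremx}

For example, a power series over $\Z$ without constant term, and with an odd coefficient at a squarefree monomial, defines a semistable singularity over $\CC$, whatever its other terms are. Corollary~\ref{cor: Newton} gives a class of complex hypersurfaces, with no nondegeneracy condition, on which Theorem~\ref{thm MS}(1) becomes an equivalence.

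The statement one would most like is that \emph{every} semi-log canonical complete intersection in characteristic zero is semistable. We do not prove this, nor do we prove Theorem~\ref{thm A} in odd characteristic. Example~\ref{ex: odd} shows that the direct analogue of our key containment is false in characteristic three.

We explain the proof for a hypersurface $S/(f)$, where $S$ is regular of dimension $n$. To an ideal $J\ni f$ we attach the two ideals $J^{[2]}+(f)$ and $J^{[2]}:f$. Their colengths add up to $2^n\length(S/J)$, since Frobenius is flat. F-purity gives, for any two ideals $J,L$ containing $f$,
\[
\big(J^{[2]}+(f)\big)\cap\big(L^{[2]}:f\big)\subseteq JL+(f).
\]
An ideal of $(S/(f))[[T]]$ determines a chain of ideals $J$, and hence two new chains. Any two chains of subspaces have a common adapted basis, and counting along it turns the containment into Theorem~\ref{thm B}.

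Several ingredients are standard. Passing from an ideal to a chain of ideals modulo a parameter goes back to \cite{Lech,Mumford}. Filtering the Frobenius thickening of a complete intersection by copies of the ring is familiar from work on Hilbert--Kunz functions, see for instance \cite{ES}. Using Fedder's criterion to deduce a containment of ideals from one of Frobenius powers is an idea we take from Grifo and Huneke \cite{GH}. Frobenius has also been applied to Lech's inequality in \cite{HMQS,DH}. In particular, \cite{HMQS} obtains the constant $1+\epsilon$ for ideals of large colength in isolated singularities, and Chen and Liu \cite{CL} extend this to all characteristics. Our results give the constant $1$ for all ideals.

\subsection*{Notations and Conventions}
Rings are commutative with identity. They are Noetherian, except for valuation rings and power series rings over them. A local ring is a complete intersection if its completion is the quotient of a regular local ring by a regular sequence. The unit ideal counts as an ideal of finite colength.

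\section{Preliminaries}

\subsection{Frobenius powers and Fedder's criterion}
Let $J$ be an ideal in a ring of characteristic two and let $q$ be a power of two. We write $J^{[q]}$ for the ideal generated by the $q$th powers of the elements of $J$. This operation respects sums and products of ideals. If $(S,\n)$ is regular of dimension $n$, then Frobenius is flat \cite{Kunz}, and therefore
\begin{equation}\label{eq: Kunz}
J^{[2]}:r^2=(J:r)^{[2]}\qquad\text{and}\qquad\length(S/J^{[2]})=2^n\length(S/J)
\end{equation}
for all $r\in S$ and all $J$ of finite colength.

A ring is \emph{F-pure} if its Frobenius map is pure. In this case $\delta^2\in J^{[2]}$ implies $\delta\in J$. A local ring is \emph{F-rational} if its parameter ideals are tightly closed. In this case, if $J$ is a parameter ideal, $g$ is a nonzerodivisor and $g\delta^q\in J^{[q]}$ for all $q$, then $\delta\in J$. The next lemma is a form of Fedder's criterion \cite{Fedder}. We include the argument to make clear that F-finiteness is not needed.

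\begin{lemma}\label{lem: Fedder}
Let $R$ be a local ring of characteristic two with $\widehat R=S/(f_1,\dots,f_c)$, where $(S,\n)=k[[x_1,\dots,x_n]]$ and $f_1,\dots,f_c$ is a regular sequence. Put $f=f_1\cdots f_c$.
\begin{enumerate}
\item If $R$ is F-pure, then $f\notin\n^{[2]}$.
\item If $R$ is F-rational and $\dim(R)\geq1$, then $hf\notin\n^{[2]}$ for some $h\in\n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a system of parameters $y=y_1,\dots,y_d$ of $R$, and $\delta\in R$ representing a nonzero socle element of $R/(y)$. We use the same letters for lifts to $S$, and set $Q=(y,f_1,\dots,f_c)$. Then $\n\delta\subseteq Q$. Since $Q$ is generated by a regular sequence,
\[
Q^{[q]}:f^{q-1}=(y)^{[q]}+(f_1,\dots,f_c).
\]
Suppose that $g\in S$ lifts an element of $R$ and that $gf^{q-1}\in\n^{[q]}$. Then $g\delta^qf^{q-1}\in Q^{[q]}$. Hence $g\delta^q\in(y)^{[q]}$ holds in $\widehat R$, and so in $R$.

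If $f\in\n^{[2]}$, we may take $g=1$ and $q=2$, and we see that $R$ is not F-pure. This proves (1).

For (2), suppose that $\n f\subseteq\n^{[2]}$. Then $\n f^{q-1}\subseteq\n^{[q]}$ for all $q$ by induction, because
\[
\n f^{2q-1}=(\n f^{q-1})f^q\subseteq(\n f)^{[q]}\subseteq\n^{[2q]}.
\]
Taking for $g$ the nonzerodivisor $y_1$ shows that $R$ is not F-rational.
\end{proof}

\subsection{Chains of ideals and subspaces}
Let $(A,\m)$ be a local ring, $h\in\m$ and $R=A/hA$. For an $\m$-primary ideal $I$ and $i\geq0$, put
\[
I_i\coloneqq(I:h^i)R.
\]
These ideals form an ascending chain, with $I_0=IR$ and $I_i=R$ for $i\gg0$.

\begin{lemma}\label{lem: slices}
We have $\length(A/I)=\sum_{i\geq0}\length(R/I_i)$, and $I_iI_j\subseteq(I^2)_{i+j}$ for all $i,j\geq0$.
\end{lemma}
\begin{proof}
The formula follows from the exact sequences
\[
0\to A/(I:h^{i+1})\xrightarrow{\ h\ }A/(I:h^i)\to R/I_i\to0.
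\]
The containment follows from $(I:h^i)(I:h^j)\subseteq I^2:h^{i+j}$.
\end{proof}

\begin{lemma}\label{lem: two flags}
Let $W$ be a finite-dimensional vector space. Let $(E_i)_{i\geq0}$ and $(F_j)_{j\geq0}$ be ascending chains of subspaces, both eventually equal to $W$. Put $C_m=\sum_{i+j=m}E_i\cap F_j$. Then
\[
\sum_{m\geq0}\dim(W/C_m)=\sum_{i\geq0}\dim(W/E_i)+\sum_{j\geq0}\dim(W/F_j).
\]
\end{lemma}
\begin{proof}
By the Bruhat decomposition, $W$ has a basis such that each $E_i$ and each $F_j$ is spanned by a subset of it. For a basis vector $w$, let $a(w)$ be the least $i$ with $w\in E_i$, and let $b(w)$ be the least $j$ with $w\in F_j$. Then $C_m$ is spanned by the basis vectors with $a(w)+b(w)\leq m$. Both sides of the formula therefore equal $\sum_w(a(w)+b(w))$.
\end{proof}

\section{Stability in characteristic two}

\subsection{The Frobenius square of an ideal}
We will use the following notation.

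\begin{setting}\label{setting}
Let $k$ be a field of characteristic two and $(S,\n)=k[[x_1,\dots,x_n]]$. Let $f_1,\dots,f_c\in\n$, and put $\fa=(f_1,\dots,f_c)$ and $f=f_1\cdots f_c$. We assume that $f\notin\n^{[2]}$.
\end{setting}

For $0\leq s<2^c$ with binary expansion $s=\sum_{j=1}^c\epsilon_j2^{j-1}$, set
\[
g_s\coloneqq f_1^{\epsilon_1}\cdots f_c^{\epsilon_c}\qquad\text{and}\qquad s^*\coloneqq2^c-1-s,
\]
so that $g_sg_{s^*}=f$. For $0\leq s\leq2^c$, set
\[
N_s\coloneqq\fa^{[2]}+(g_t\mid s\leq t<2^c).
\]
Thus $N_0=S$, $N_1=\fa$ and $N_{2^c}=\fa^{[2]}$. If $s,t<2^c$ and $s+t\geq2^c$, then $s$ and $t$ have a binary digit $1$ in the same position, so some $f_j^2$ divides $g_sg_t$. It follows that
\begin{equation}\label{eq: orthogonal}
N_sN_t\subseteq\fa^{[2]}\qquad\text{whenever }s+t\geq2^c.
\end{equation}

For an ideal $J\supseteq\fa$ of finite colength and $0\leq s<2^c$, we define
\[
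J\col{s}\coloneqq\big(J^{[2]}+N_{s+1}\big):g_s.
\]
This ideal contains $J^{[2]}$ and increases with $J$. Note that $J\col0=J^{[2]}+\fa$.

\begin{lemma}\label{lem: lengths}
We have $\sum_{s=0}^{2^c-1}\length(S/J\col s)=2^n\length(S/J)$.
\end{lemma}
\begin{proof}
Since $\fa^{[2]}\subseteq J^{[2]}$, the ideals $J^{[2]}+N_s$ descend from $S$ to $J^{[2]}$. The $s$th successive quotient is generated by $g_s$ and is isomorphic to $S/J\col s$. Now apply \eqref{eq: Kunz}.
\end{proof}

The next proposition is the heart of the paper. It is the only step that uses the assumption $f\notin\n^{[2]}$.

\begin{proposition}\label{prop: key}
In Setting~\ref{setting}, let $J,L\supseteq\fa$ be ideals of finite colength. Then for every $0\leq s<2^c$,
\[
J\col s\cap L\col{s^*}\subseteq JL+\fa.
\]
\end{proposition}
\begin{proof}
Let $r$ belong to the intersection. There are $u\in N_{s+1}$ and $v\in N_{s^*+1}$ such that
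\[
rg_s+u\in J^{[2]}\qquad\text{and}\qquad rg_{s^*}+v\in L^{[2]}.
\]
Multiplying these two elements gives
\[
r^2f+(rg_sv+rg_{s^*}u+uv)\in(JL)^{[2]}.
\]
Since $s+s^*+1=2^c$, each term in parentheses lies in $\fa^{[2]}$ by \eqref{eq: orthogonal}. Hence $r^2f\in(JL+\fa)^{[2]}$, and \eqref{eq: Kunz} yields
\[
f\in\big((JL+\fa):r\big)^{[2]}.
\]
As $f\notin\n^{[2]}$, the ideal $(JL+\fa):r$ must be the unit ideal.
\end{proof}

\subsection{The doubling inequality}
We can now prove the main technical result.

\begin{theorem}\label{thm: doubling}
Let $(A,\m)$ be a local ring, $h\in\m$ and $R=A/hA$. Suppose that $\widehat R$ is a quotient of a ring $S/\fa$ as in Setting~\ref{setting}, and put $D=n-c+1$. Then the following hold for every $\m$-primary ideal $I$.
\begin{enumerate}
\item $\length(A/I^2)\leq2^D\length(A/I)$, and equality implies $(IR)^2=(IR)^{[2]}$.
\item $\dim(A)\leq D$. If $\dim(A)=D$, then $\eh(I)\leq D!\,\length(A/I)$, and this inequality is strict when $D\geq3$.
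\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $A$ is complete. Let $J_i$ and $H_m$ be the preimages in $S$ of the ideals $I_i$ and $(I^2)_m$ of $R$. By Lemma~\ref{lem: slices},
\[
\length(A/I)=\sum_i\length(S/J_i),\qquad\length(A/I^2)=\sum_m\length(S/H_m),\qquad J_iJ_j+\fa\subseteq H_{i+j}.
\]
Fix $0\leq s<2^c$. Proposition~\ref{prop: key} shows that
\begin{equation}\label{eq: C in H}
C^s_m\coloneqq\sum_{i+j=m}J_i\col s\cap J_j\col{s^*}\subseteq H_m\qquad\text{for all }m\geq0.
\end{equation}
The chains $(J_i\col s)_i$ and $(J_j\col{s^*})_j$ are ascending, consist of ideals containing $J_0^{[2]}$, and are eventually equal to $S$. We apply Lemma~\ref{lem: two flags} to their images in the $k$-vector space $S/J_0^{[2]}$ and obtain
\[
\length(A/I^2)\leq\sum_m\length(S/C^s_m)=\sum_i\length(S/J_i\col s)+\sum_j\length(S/J_j\col{s^*}).
\]
Now sum over all $s$. Since $s\mapsto s^*$ is a bijection, Lemma~\ref{lem: lengths} gives
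\[
2^c\length(A/I^2)\leq2\sum_i2^n\length(S/J_i)=2^{n+1}\length(A/I),
\]
which is the inequality in (1). If equality holds, then every containment \eqref{eq: C in H} is an equality. For $s=m=0$ this gives
\[
H_0=C_0^0\subseteq J_0\col0=J_0^{[2]}+\fa.
\]
Taking images in $R$, we find $(IR)^2\subseteq(IR)^{[2]}$. The reverse containment is trivial, so (1) is proved.

For (2), apply (1) to the ideals $I^{2^e}$. It shows that the sequence
\[
b_e\coloneqq2^{-eD}\length(A/I^{2^e}),\qquad e\geq0,
\]
is non-increasing. In particular the Hilbert--Samuel polynomial of $I$ has degree at most $D$, that is, $\dim(A)\leq D$. If $\dim(A)=D$, then
\[
\frac{\eh(I)}{D!}=\lim_{e\to\infty}b_e\leq b_0=\length(A/I).
\]
Suppose that equality holds here. Then $b_e$ is constant, so (1) gives $(IR)^{2q}=((IR)^q)^{[2]}$ for every power $q$ of two. By induction $(IR)^q=(IR)^{[q]}$, so the number of generators of $(IR)^q$ is bounded independently of $q$. On the other hand, $IR$ is primary to the maximal ideal and thus has analytic spread $\dim(R)$. This forces $\dim(R)\leq1$, and hence $D\leq2$.
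\end{proof}

\subsection{F-pure and F-rational complete intersections}

\begin{corollary}\label{cor: deformation}
Let $(A,\m)$ be a local ring and $h\in\m$ a parameter such that $A/hA$ is an F-pure complete intersection of characteristic two. Then $\length(A/I^2)\leq2^{\dim(A)}\length(A/I)$ for all $\m$-primary ideals $I$, and $A$ is Lech-stable. If $\dim(A)\geq3$, then no ideal attains $\lm(A)$.
\end{corollary}
\begin{proof}
By Cohen's structure theorem and Lemma~\ref{lem: Fedder}(1), the completion of $A/hA$ has the form $S/\fa$ of Setting~\ref{setting}, with $n-c=\dim(A)-1$. Apply Theorem~\ref{thm: doubling}.
\end{proof}

\begin{theorem}\label{thm: char two}
Let $(R,\m)$ be a local complete intersection of characteristic two and dimension $d$.
\begin{enumerate}
\item If $R$ is F-pure, then it is semistable, and it is stable when $d\geq2$.
\item If $R$ is F-rational, then $\length(R/I^2)\leq2^d\length(R/I)$ for all $\m$-primary ideals $I$, and $R$ is Lech-stable.
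\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Corollary~\ref{cor: deformation} for $A=R[[T]]$ and $h=T$.

In (2), if $d=0$ then $R$ is reduced, hence a field, and there is nothing to prove. Let $d\geq1$ and write $\widehat R=S/(f_1,\dots,f_c)$ with $n-c=d$. Choose $h$ as in Lemma~\ref{lem: Fedder}(2). The $c+1$ elements $f_1,\dots,f_c,h$ satisfy Setting~\ref{setting} and define $\widehat R/h\widehat R$. Thus Theorem~\ref{thm: doubling} applies to $A=\widehat R$ with $D=n-(c+1)+1=d$.
\end{proof}

\begin{remark}
Theorem~\ref{thm: doubling} allows quotients. Hence Theorem~\ref{thm: char two}(1) holds for every $d$-dimensional quotient of a $d$-dimensional F-pure complete intersection of characteristic two. These include the rings defined by the \emph{F-K\"onig} ideals of \cite{DMN}.
\end{remark}

\section{Stability in characteristic zero}

\subsection{Specialization}
The following lemma is a variant of the weak semicontinuity in \cite[Proposition 2.4.10]{MS}. It follows one ideal at a time, and so it also preserves strict inequalities.

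\begin{lemma}\label{lem: specialization}
Let $V$ be a valuation ring with fraction field $K$ and residue field $k$. Let $y$ be a finite set of variables, and let $f_1,\dots,f_c\in V[[y]]$ have no constant term. Denote by $A_K$ and $A_k$ the quotients of $K[[y]]$ and $k[[y]]$ by the images of the $f_j$. For every $(y)$-primary ideal $I\subseteq A_K$ there is a $(y)$-primary ideal $I'\subseteq A_k$ such that
\[
\length(A_K/I)=\length(A_k/I')\qquad\text{and}\qquad\length(A_K/I^m)\leq\length(A_k/I'^m)\quad\text{for all }m\geq1.
\]
\end{lemma}
\begin{proof}
Let $P=V[[y]]$, let $J$ be the kernel of $P\to A_K/I$, and put $I'=JA_k$. The ideal $J$ contains the $f_j$ and some power $(y)^r$. For each $t$, the $V$-module $P/(y)^t$ is finite free, with fibers $K[[y]]/(y)^t$ and $k[[y]]/(y)^t$. Taking $t=r$ and using that $K$ is flat over $V$, we get $JA_K=I$. Taking $t=rm$, we see that
\[
W_m\coloneqq P/\big(J^m+(f_1,\dots,f_c)\big)
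\]
is a finitely generated $V$-module with $W_m\otimes_VK=A_K/I^m$ and $W_m\otimes_Vk=A_k/I'^m$. The inequality now follows from Nakayama's lemma. The module $W_1=P/J$ embeds in a $K$-vector space. Being finitely generated and torsion-free over a valuation ring, it is free, and this gives the equality.
\end{proof}

\begin{theorem}\label{thm: char zero}
Let $V$ be a valuation ring with fraction field $K$ and residue field $k$ of characteristic two. Let $f_1,\dots,f_c\in V[[x_1,\dots,x_n]]$ have no constant term. Suppose that a squarefree monomial $\mu$ has a unit coefficient in $f_1\cdots f_c$, and put $R=K[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$. Then:
\begin{enumerate}
\item $R$ has dimension $n-c$ and is semistable, and it is stable if $n-c\geq2$;
\item if $\mu\neq x_1\cdots x_n$, then $R$ is Lech-stable.
\end{enumerate}
\end{theorem}
\begin{proof}
The reductions $\bar f_1,\dots,\bar f_c\in k[[x_1,\dots,x_n]]$ satisfy Setting~\ref{setting}, because a power series lies in $(x_1^2,\dots,x_n^2)$ exactly when it involves no squarefree monomial.

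For (1), use Lemma~\ref{lem: specialization} with $y=(x_1,\dots,x_n,T)$, so that $A_K=R[[T]]$. Put $D=n-c+1$. Theorem~\ref{thm: doubling} applies to $A_k$ with $h=T$. Krull's height theorem, Lemma~\ref{lem: specialization} and Theorem~\ref{thm: doubling} give, in this order,
\[
D\leq\dim(A_K)\leq\dim(A_k)\leq D.
\]
So both rings have dimension $D$. For $I$ and $I'$ as in the lemma, we conclude that
\[
\eh(I)\leq\eh(I')\leq D!\,\length(A_k/I')=D!\,\length(A_K/I),
\]
and the second inequality is strict if $D\geq3$.

For (2), let $x_i$ be a variable that does not divide $\mu$. Then $\bar f_1,\dots,\bar f_c,x_i$ satisfy Setting~\ref{setting}. We repeat the argument with $y=(x_1,\dots,x_n)$, $h=x_i$ and $D=n-c$, so that now $A_K=R$.
\end{proof}

In geometric terms, the theorem has the following consequence.

\begin{corollary}
Let $V$ be a discrete valuation ring with fraction field $K$ of characteristic zero and perfect residue field of characteristic two. Let $X$ be a flat proper $V$-scheme such that all local rings of the special fiber are F-pure complete intersections. Then the local ring of $X_{\overline K}$ at every closed point is semistable.
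\end{corollary}
\begin{proof}
A closed point $z$ is defined over a finite extension of $K$. We replace $V$ by a discrete valuation ring of this extension dominating it. The special fiber changes by an \'etale base change, so the hypothesis persists. By properness $z$ extends to a section, with closed point $z_0$. Embed an affine neighborhood of $z_0$ in $\mathbb A^n_V$ so that the section is the origin, and let $\fb$ be its ideal.

Choose $f_1,\dots,f_c\in\fb$ whose reductions form a regular sequence defining the special fiber at $z_0$. By flatness and Nakayama's lemma, they generate $\fb$ at $z_0$, and hence at $z$. By Lemma~\ref{lem: Fedder}(1), some squarefree monomial has a unit coefficient in $f_1\cdots f_c$. Now apply Theorem~\ref{thm: char zero} to a valuation ring of $\overline K$ dominating $V$.
\end{proof}

\subsection{A class of hypersurfaces}
The Newton polyhedron $\Delta(f)$ of a polynomial $f$ is the sum of $\mathbb R^n_{\geq0}$ and the convex hull of the exponents of $f$. We will use the following estimate \cite[Proposition 4.1.3]{MS}. Suppose that $\dim(R)=d\geq1$ and that $\{\fb_j\}$ is a graded family of $\m$-primary ideals, with $\fb_0=R$ and $\length(R/\fb_j)=\frac{\alpha}{d!}j^d+O(j^{d-1})$. Then
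\begin{equation}\label{eq: exponential}
\limlm(R)\geq\frac{\alpha}{t^d\sum_{j\geq0}\length(\fb_j/\fb_{j+1})e^{-jt}}\qquad\text{for all }t>0.
\end{equation}

\begin{corollary}\label{cor: Newton}
Let $n\geq2$, and let $0\neq f\in\Z[x_1,\dots,x_n]$ have no constant term. Suppose that the monomials having an odd coefficient in $f$ generate an integrally closed ideal of $\CC[x_1,\dots,x_n]$ which contains $f$. Let $R$ be the local ring of $\{f=0\}\subseteq\CC^n$ at the origin. The following are equivalent:
\begin{enumerate}
\item $R$ is semi-log canonical;
\item $R$ is semistable;
\item $R$ is lim-stable;
\item $(1,\dots,1)\in\Delta(f)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (4). The monomial ideal in the statement is integrally closed with Newton polyhedron $\Delta(f)$, so it contains $x_1\cdots x_n$. Thus a squarefree monomial has an odd coefficient in $f$. Theorem~\ref{thm: char zero}, applied to a valuation ring of $\CC$ dominating $\Z_{(2)}$, gives (2). In turn, (2) implies (3) by definition, and it implies (1) by Theorem~\ref{thm MS}.

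Assume that (4) fails. Then there are positive integer weights $w_1,\dots,w_n$, without common factor, for which the weighted order $b$ of $f$ exceeds $\sum w_i$. The corresponding weighted blowup has log discrepancy $\sum w_i-b<0$ for the pair $(\CC^n,\{f=0\})$. So this pair is not log canonical at the origin, and (1) fails by inversion of adjunction \cite{Kawakita}.

The weight filtration on $R$ has Hilbert series $(1-u^b)/\prod_i(1-u^{w_i})$. Hence \eqref{eq: exponential} applies with $\alpha=b/\prod_iw_i$ and gives
\[
\limlm(R)\geq\frac{bt}{1-e^{-bt}}\prod_{i=1}^n\frac{1-e^{-w_it}}{w_it}=1+\frac{b-\sum w_i}{2}\,t+O(t^2).
\]
For small $t>0$ this exceeds $1$, so (3) fails as well.
\end{proof}

\section{Examples and limitations}

\subsection{Examples over the complex numbers}

\begin{example}
Let $n\geq3$, let $a_1,\dots,a_n\geq2$ and $\lambda\in\CC^\times$, and consider
\[
f=x_1^{a_1}+\dots+x_n^{a_n}+\lambda x_1\cdots x_n.
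\]
Suppose that $2$ is not a unit in $\Z[\lambda^{-1}]$. Then some valuation ring of $\CC$ of residue characteristic two contains $\lambda^{-1}$. Theorem~\ref{thm: char zero}, applied to $\lambda^{-1}f$, shows that $f$ defines a stable singularity.

If $\lambda^{-1}$ lies in the maximal ideal of the valuation ring, then the special fiber is $x_1\cdots x_n=0$, whose stability is \cite[Theorem 6.2.1]{MS}. The case that needs our theorem is that of a unit, for instance an odd integer $\lambda$. It includes the cone over the nodal quintic threefold $x_1^5+\dots+x_5^5-5x_1\cdots x_5=0$, whose singularity is not isolated.
\end{example}

\begin{example}
Let $X=(x_{ij})$ be a generic $a\times b$ matrix with $2\leq a\leq b$. Let $f_1,\dots,f_{b-a+1}$ be the maximal minors on consecutive columns. For a diagonal term order, their leading terms are squarefree and pairwise coprime, and none involves $x_{a1}$. By Theorem~\ref{thm: char zero}(2), these minors define a Lech-stable complete intersection. The ring $\CC[[X]]/I_a(X)$ is a quotient of it of the same dimension, so it is Lech-stable by \cite[Proposition 2.1.3]{MS}. This recovers \cite[Theorem 6.2.5]{MS} over $\CC$.
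\end{example}

\subsection{The hypotheses}

\begin{remark}\label{rmk: sharp}
\begin{enumerate}
\item In Theorem~\ref{thm A} one cannot replace ``complete intersection'' by ``Gorenstein''. The Stanley--Reisner ring of a heptagon is Gorenstein and F-pure of dimension two. It has multiplicity $7>3!$, so it is not semistable. The third Veronese subring of $k[x,y,z]$ is Gorenstein and F-rational. It has multiplicity $9>3!$, so it is not Lech-stable. Both examples appear in \cite{MS}.
\item The bound $\dim(R)\geq2$ for stability is optimal. The node $R=k[[x,y]]/(xy)$ is F-pure, and the maximal ideal attains $\lm(R[[T]])=1$.
\item The constant $2^{\dim(A)}$ in Theorem~\ref{thm B} is optimal for every $A$, as one sees from high powers of $\m$.
\item F-purity is not necessary for semistability. If $k$ has characteristic two and $\lambda\in k$ is not a square, then $k[[x,y]]/(x^2+\lambda y^2)$ is semistable by \cite[Theorem 4.2.1]{MS}, but it is not F-pure.
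\end{enumerate}
\end{remark}

For a hypersurface in characteristic $p$, one can form the ideals $J\col s=(J^{[p]}+(f^{s+1})):f^s$ for $0\leq s<p$, and their colengths add up to $p^n\length(S/J)$. The natural analogue of Proposition~\ref{prop: key} would be
\[
J_0\col0\cap J_1\col1\cap\dots\cap J_{p-1}\col{p-1}\subseteq J_0J_1\cdots J_{p-1}+(f).
\]
This containment does not follow from F-purity.

\begin{example}\label{ex: odd}
Let $S=\mathbb F_3[[x,y,z,w]]$ and $f=x^2z^2+y^2w^2$. Then $f^2\notin\n^{[3]}$, so $S/(f)$ is F-pure by \cite{Fedder}. For $r=xw$ we have
\begin{align*}
rf&=x^3z^2w+xy^2w^3\in\n^{[3]},\\
rf^2&=x^5z^4w+2x^3y^2z^2w^3+xy^4w^5\in(\n^2)^{[3]}.
\end{align*}
Thus $r$ lies in the intersection above for $(J_0,J_1,J_2)=(S,\n,\n^2)$. However, $r\notin\n^3=J_0J_1J_2+(f)$.
\end{example}

The example obstructs only the method. We know of no negative answer to either part of the following question.

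\begin{question}
Is every F-pure complete intersection of odd characteristic semistable? Is every semi-log canonical complete intersection of characteristic zero semistable?
\end{question}

\end{document}
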